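# Permanent excitation of high-amplitude localized waves by a fast kink passing an attractive impurity in the sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all later times, whether a fast sine-Gordon kink leaves a high-amplitude wave on an attractive impurity. One- and two-dimensional impurities of arbitrary size, depth and shape are treated. If the linearized impurity operator is nonnegative, the excitation is uniformly small, and we compute the amplitudes of the impurity modes. If it has a negative eigenvalue and one explicit integral is nonzero, the kink excites a localized wave whose size does not decrease to zero as the kink gets faster. We find the delay and polarity of this wave and prove that it never dies out. The integral is nonzero for every supercritical square well, and for every supercritical rectangle apart from a discrete set of depths.

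## 1. Introduction

Kinks of the sine-Gordon equation (SGE) model domain walls, dislocations and Josephson fluxons. A kink that crosses an attractive impurity can excite a mode localized there. In one dimension this process has been studied by collective coordinates and by simulation [2–5]. In two dimensions the emitted radiation has been computed to first order in the impurity strength [6]. Formal expansions for collisions of very fast kinks are given in [7].

Ekomasov, Gumerov, Murtazin, Ekomasov and Dmitriev [1] found numerically that there are two outcomes. On a moderate impurity the kink leaves a wave oscillating about the vacuum, which in the plane they called a breathing pulson. On a strong impurity it leaves a wave oscillating about a nonzero profile, the breathing 2D soliton. They observed that these waves are long-lived and located the boundary between the two regimes numerically. The related static threshold is well known for 0–π–0 Josephson junctions [8, 9].

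The rigorous theory of impurity modes concerns solutions close to a stationary state. Radiation damping of small modes was proved in three dimensions in [10], and recently for one- and two-dimensional Klein–Gordon models in [11, 12]. Stationary states of the SGE with a point impurity are analyzed in [13]. Fast Schrödinger solitons have been followed through a point impurity for logarithmically long times [14]. We know of no theorem that follows a kink collision into the high-amplitude regime of [1] or gives the lifetime of the resulting wave.

In this paper we prove that, for fast kinks, the high-amplitude wave is created and lives forever, and we identify the exact threshold. No smallness of the impurity and no Fermi golden rule is assumed.

Several ideas are borrowed. Ejection followed by a no-return argument comes from [15], and the use of escaping energy from [16]. The auxiliary Lemma 3 is in the spirit of asymptotic velocity estimates [17] and almost monotone local momenta [18]; its proof uses the viscosity test for convexity [19]. Lemma 4 uses exponential weights as in unique continuation [20]. The kink is controlled by Bogomolny's identity [21].

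We take the Lagrangian density $\frac12(\theta_t^2-|\nabla\theta|^2-K\sin^2\theta)$. The field $u=2\theta$ satisfies
$$\Box u+K\sin u=0,\qquad \Box=\partial_t^2-\nabla^2,\qquad K=1-V(\mathbf x),\tag{1}$$
where $\mathbf x=x$ or $(x,y)$. The function $V\ge0$ is bounded, nonzero and supported in $|\mathbf x|<R$, with $R\ge1$. In [1], $V=\Delta K$ on an interval or a rectangle. The free kink is
$$U=4\arctan e^{\zeta},\qquad \zeta=\gamma(x-vt),\qquad \gamma=(1-v^2)^{-1/2}.$$

Write $\vec u=(u,u_t)$, and let $\|\cdot\|$ be the $H^1\times L^2$ norm. As in [1], the initial state is an exact kink: $\vec u(t_0)=\vec U(t_0)$, where $t_0\le-R-2$ is fixed. The nonlinearity is globally Lipschitz. Hence $w=u-U$ exists globally in the energy space, and it is supported in $|\mathbf x|\le R+t-t_0$. Constants never depend on $v$, and $o(1)$ refers to $v\to1$.

The energy density and the intensity of the excitation are
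$$e=\tfrac12(u_t^2+|\nabla u|^2)+K(1-\cos u),\qquad I(t)=\int V\sin^2\theta\,d\mathbf x .$$
The operator $H=-\nabla^2+K$ has finitely many eigenvalues below $1$, with bounded, exponentially decaying eigenfunctions. The lowest eigenvalue $\lambda_0$ is simple, with normalized eigenfunction $\phi_0>0$. For $H\phi=-s^2\phi$ and $\operatorname{Re}s\ge0$, put
$$A(\phi,s)=-\pi\int(2sV+Kb)\,\phi\, e^{-sx}d\mathbf x=-\pi\int b\,\nabla^2(\phi e^{-sx})\,d\mathbf x,\qquad b=\int_{-\infty}^xV\,dx'.\tag{2}$$
The two forms agree because $\nabla^2(\phi e^{-sx})=(K-2s\partial_x)(\phi e^{-sx})$.

Suppose that $\lambda_0=-\mu^2$ with $\mu>0$. The linear flow then grows at most like $e^{\mu t}$, and $u-\sin u$ is cubic as a map from $H^1$ to $L^2$. A contraction from $t=-\infty$ therefore gives a unique solution $u_*$ of (1) with
$$\|\vec u_*(t)-e^{\mu t}(\phi_0,\mu\phi_0)\|\le Ce^{3\mu t},\qquad t\le0.\tag{3}$$
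It is global and has zero total energy.

## 2. One-dimensional case

**Theorem 1.** *Consider (1) on the line.*

*(a) If $\lambda_0\ge0$, then $\sup_{t\ge t_0}I(t)\to0$ as $v\to1$.*

*(b) Let $\lambda_0=-\mu^2<0$ and $A=A(\phi_0,\mu)\ne0$. Put*
$$\sigma=\operatorname{sign}A,\qquad T=\frac1\mu\ln\frac{2\mu\gamma^2}{|A|}.$$
*Then, locally uniformly in $\tau$,*
$$\|\vec w(T+\tau)-\sigma\vec u_*(\tau)\|\to0\qquad(v\to1).\tag{4}$$
*There are $v_0<1$ and $c,\delta,\tau_*>0$ such that, for all $v_0<v<1$,*
$$I(t)\ge\delta\quad(t\ge T),\qquad \int_{|\mathbf x|<c(t-T)}e\,d\mathbf x\le-\delta\quad(t\ge T+\tau_*).\tag{5}$$
*If $H$ has only one negative eigenvalue, then also $\sigma\langle\sin\theta(t),\phi_0\rangle\ge\delta$ for all $t\ge T$.*

*(c) If $H\phi=\omega^2\phi$ with $0<\omega<1$, and $a=\langle w,\phi\rangle$, then*
$$\lim_{t\to\infty}\lim_{v\to1}\gamma^2|\dot a+i\omega a|=|A(\phi,i\omega)|.$$

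For the well $V=\Delta K$ on $|x|<W/2$, formula (2) gives $A(\phi,s)=\pi\Delta K\,[\phi e^{-sx}]_{-W/2}^{W/2}$. In particular
$$A=-2\pi\Delta K\,\phi_0(W/2)\sinh(\mu W/2)<0,$$
so (a) and (b) cover every square well. Matching the zero-energy solutions shows that (b) applies exactly when $\Delta K>1$ and
$$W>\frac{2}{\sqrt{\Delta K-1}}\arctan\frac1{\sqrt{\Delta K-1}}.$$
The criterion $(\Delta K-1)W=2$ used in [1] is the thin-well limit of this boundary.

By (c), a normalized even mode enters $\theta$ with leading amplitude
$$\frac{\pi\Delta K(1-v^2)}{\omega}\,\bigl|\phi(W/2)\sin(\omega W/2)\bigr|.$$
For an odd mode the sine is replaced by a cosine.

The proof follows the process in time. The kink seeds the unstable mode, which grows into $u_*$. This solution sends a positive amount of energy to infinity. That energy cannot return, so the energy near the impurity stays negative. The notation is chosen so that the formulas can be reused in Section 3.

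**The collision.** Let $S=\operatorname{sech}\zeta$. Then
$$w_{tt}+Hw=V\sin U+\mathcal R,\qquad \mathcal R=K\bigl[w-\sin w+2S^2\sin w+(1-\cos w)\sin U\bigr].\tag{6}$$
Since $|\sin U|\le2S$,
$$|\mathcal R|\le C\min(|w|,\,S|w|+|w|^3),\qquad |\mathcal R-2KS^2w|\le Cw^2.\tag{7}$$
Put $\mathcal G(t)=\sin(t\sqrt H)/\sqrt H$. The identity $\sin U=(\gamma v)^{-2}U_{tt}$ gives
$$\int_{t_0}^t\mathcal G(t-t')V\sin U\,dt'=\frac1{(\gamma v)^2}\Bigl[\int_{t_0}^t\dot{\mathcal G}(t-t')VU_t\,dt'-\mathcal G(t-t_0)VU_t(t_0)\Bigr].\tag{8}$$
Here $\|VU_t(t_0)\|_2=O(\gamma e^{-\gamma})$, and
$$\int_{t_0}^\infty\bigl(\|V\sin U\|_2+\gamma^{-1}\|VU_t\|_2\bigr)dt\le C\gamma^{-1/2}.\tag{9}$$

**Lemma 1.** *On bounded time intervals, $\|w\|_2\le C\gamma^{-3/2}$ and $\|\vec w\|\le C\gamma^{-1/2}$. If $H\phi=-s^2\phi$, $a=\langle w,\phi\rangle$ and $t>R$, then*
$$\gamma^2e^{-st}(\dot a+sa)(t)\to-\pi\int_{x<t}(2sV+Kb)\,\phi\,e^{-sx}d\mathbf x.\tag{10}$$

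*Proof.* The bounds follow from (7)–(9) and Gronwall's inequality.

Thus $\Psi_\gamma=\gamma w$, regarded as a function of $(t,\zeta)$ and extended by zero to $t<t_0$, is bounded in $L^2$ on bounded time intervals. In these variables
$$\Box=\partial_t^2-2\gamma v\,\partial_t\partial_\zeta-\partial_\zeta^2,\qquad \Box w=V(vt+\zeta/\gamma)\sin U+O(|w|).$$
Every weak limit $\Psi$ therefore satisfies $-2\Psi_{t\zeta}=V(t)\sin U$ and vanishes for $t<t_0$. Since $\sin U=2S'$ and $\Psi$ is square integrable in $\zeta$, we get $\Psi=-b(t)S(\zeta)$.

By (6),
$$e^{-st}(\dot a+sa)=\int_{t_0}^te^{-st'}\langle V\sin U+\mathcal R,\phi\rangle\,dt'.$$
Multiply by $\gamma^2$. In the first term, integrate by parts and use $U_t\to-2\pi\delta(t-x)$. The limit is $-2\pi s\int V\phi e^{-sx}$. In the second term, (7) lets us replace $\mathcal R$ by $2KS^2w$ with error $O(\gamma^{-1})$. The weak convergence of $\Psi_\gamma$ and $\int2S^3d\zeta=\pi$ then give the limit $-\pi\int_{x<t}Kb\,\phi e^{-sx}$. ∎

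Part (c) follows by taking $s=i\omega$.

**Growth of the unstable mode.**

**Lemma 2.** *Under the assumptions of (b), the limit (4) holds.*

*Proof.* Let $P$ be the spectral projection of $H$ onto $(-\infty,0]$. Let $w_1$ solve the linear equation with source $(1-P)V\sin U$ and zero data. By (8) and (9), for all $t\ge t_0$,
$$\|w_1\|_2\le C\gamma^{-3/2},\qquad\|\vec w_1\|\le C\gamma^{-1/2}.$$
Put $m(t)=\|\vec w-\vec w_1\|$ and $\epsilon(t)=\gamma^{-2}e^{\mu t}$. We use the elementary inequality
$$\|Sg\|_2^2\le C\gamma^{-1}\|g\|_2\|g_x\|_2.\tag{11}$$
While $m\le1$, (7), (11) and $H^1\subset L^6$ give
$$\|\mathcal R\|_2\le C(\gamma^{-3/2}+\gamma^{-1/2}m+m^2),$$
$$\|P\mathcal R\|_2\le C(\gamma^{-1/2}\|w\|_2+\|w\|_2^2)\le C(\gamma^{-2}+\gamma^{-1/2}m+m^2).$$

Let $a=\langle w,\phi_0\rangle$. The function $t\mapsto\|VU_t\|_1$ is bounded in $L^1\cap L^\infty$. By (8), the source $PV\sin U$ therefore contributes $O(\epsilon)$ to $\dot a+\mu a$. It contributes $O(\gamma^{-2}e^{\mu't})$, for some $\mu'<\mu$, to the remaining components. Duhamel's formula gives
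$$m(t)\le C\gamma^{-3/2}(t-t_0)+C\epsilon(t)+C\int_{t_0}^te^{\mu(t-t')}(\gamma^{-1/2}m+m^2)\,dt'.$$
A continuity argument yields
$$m(t)\le C_1\gamma^{-3/2}(1+t-t_0)+C_2\epsilon(t)\qquad\text{while }\epsilon(t)\le\epsilon_0.$$
Here one chooses $C_1$, then $C_2$, then a small $\epsilon_0$, and finally takes $\gamma$ large.

Insert this bound in the equation for each component, at $t=T-L$ with $L$ large and fixed. All components other than $\dot a+\mu a$ are $O(e^{-2\mu L})+o(1)$. Between a fixed time $t_1>R$ and $T-L$, the quantity $\gamma^2e^{-\mu t}(\dot a+\mu a)$ changes by at most
$$Ct_1e^{-\mu t_1}+Ce^{-\mu L}+o(1).$$
Using (10) and letting $t_1\to\infty$, we obtain
$$\limsup_{v\to1}\|\vec w(T-L)-\sigma\vec u_*(-L)\|\le Ce^{-2\mu L}.$$

Next, $\Box w+K\sin w=V\sin U+O(S|w|)$. On bounded intervals of $\tau=t-T$, Gronwall's inequality bounds $\|\vec w\|$, so the right side tends to zero in $L^2$ by (11). For $\tau\le-L_0$, with $L_0$ large and fixed, the difference of the cubic terms for $w$ and $\sigma u_*$ is at most $(Ce^{2\mu\tau}+o(1))\|\vec w-\sigma\vec u_*\|$. Hence the upper limit of the distance at $\tau=-L_0$ is at most $Ce^{\mu L}e^{-2\mu L}$. Let $L\to\infty$ and use continuous dependence on the data. ∎

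**Transport of energy.** Outside the impurity put
$$\mathcal L=\tfrac12(u_t^2-|\nabla u|^2)-(1-\cos u),\qquad p=-u_tu_x,\qquad \Pi=u_x^2+\mathcal L.$$
Then $e=u_t^2-\mathcal L$ and $|p|,|\Pi|\le e$. The conservation laws $e_t+p_x=0$ and $p_t+\Pi_x=0$ provide a *stress function* $Z$, unique up to an affine function, with
$$Z_{xx}=e,\qquad Z_{xt}=-p,\qquad Z_{tt}=\Pi.\tag{12}$$
For constants $c_1,c_2$,
$$(c_1\partial_t+c_2\partial_x)^2Z=(c_1u_x+c_2u_t)^2+(c_1^2-c_2^2)\mathcal L.\tag{13}$$

We need two standard facts. The first is the *cone inequality*: the energy in a region cannot increase if its boundary recedes at unit speed and stays outside the impurity. This holds in both time directions.

The second concerns an interval of length at least $2$ on which $K=1$. If the energy $E$ there is sufficiently small, then for some integer $j$
$$\|u-2\pi j\|_{H^1}^2\le CE,\qquad \int(u-2\pi j)^4\le CE^2.\tag{14}$$
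To see this, apply the Poincaré and Sobolev inequalities on unit cells. The integers obtained on overlapping cells agree.

**Lemma 3.** *Let $u$ solve (1) with $K=1$ for $|t|,|x|\le2h$, with energy at most $M\le M_0$ at each time. Let $h\ge h_0(M_0)$. On every segment in the square $|t|,|x|\le h$, the function $Z$ exceeds its chord by at most $C(M_0)Mh^{3/4}$.*

*Proof.* By (12), the first derivatives of $Z$ oscillate by at most $M$ in $x$, and their $x$-averages oscillate by at most $M$ in $t$. After subtracting an affine function, $Z$ is therefore $CM$-Lipschitz. Mollify it in $(t,x)$ over discs of radius $r=h^{1/4}$. The result $Z^r$ is convex in $x$ and differs from $Z$ by at most $CMr$.

Let $\ell\in[0,l]$ be arclength on the segment and $\nu$ the normal coordinate. Let $\psi_0(\ell)$ be the chord of $Z^r$, and put
$$\psi=\psi_0(\ell)+C_1Mh^{-5/4}\ell(l-\ell)+Mh^{-3/4}\nu^2.$$
Let $Q$ maximize $Z^r-\psi$ on the rectangle $0\le\ell\le l$, $|\nu|\le h/2$.

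Within $10r$ of the ends of the rectangle,
$$Z^r-\psi\le CM(r+|\nu|)-Mh^{-3/4}\nu^2\le CMh^{3/4}.$$
Within $10r$ of its sides, $Z^r-\psi<0$. It thus suffices to show that $Q$ cannot be farther than $10r$ from the boundary.

Suppose it is. On the line of constant $t$ through $Q$, the function $Z^r$ then exceeds its tangent by at most $Mh^{-3/4}(x-x_Q)^2$ for $|x-x_Q|\le10r$. By convexity,
$$Z^r_x(t_Q,x_Q+5r)-Z^r_x(t_Q,x_Q-5r)\le40Mh^{-1/2}=:E.$$
The left side is an average of energies on intervals containing $|x-x_Q|\le4r$, at times $|t-t_Q|\le r$. By the cone inequality, the energy in $|x-x_Q|\le2r$ is at most $E$ at all these times.

So (14) applies, and $j$ is constant in time by continuity. We may assume $j=0$. The equation gives
$$\mathcal L=\tfrac14\Box(u^2)+\tfrac12u\sin u-(1-\cos u)=\tfrac14\Box(u^2)+O(u^4).$$
Hence the mollification of $\mathcal L$ at $Q$ is $O(E/r^3+E^2/r)=O(Mh^{-5/4})$. By (13), $Z^r_{\ell\ell}(Q)\ge-CMh^{-5/4}$, where $C$ does not depend on $C_1$. At a maximum, however, $Z^r_{\ell\ell}(Q)\le-2C_1Mh^{-5/4}$. This is impossible for large $C_1$. ∎

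For $0<\xi\le1/10$, put
$$\tau_n=(1+\xi/8)^n,\qquad h_n=\tau_{n+1}-\tau_n=\xi\tau_n/8.$$
Let $q_n$ be the mean of $dZ/dt$ along a line $x=X+\xi t$, $X\ge0$, over $[\tau_{n-1},\tau_n]$. Suppose that at time $\tau_n$ the energy in $|x-X-\xi\tau_n|\le4h_n$ is at most $M\le M_0$. For large $n$ this window avoids the impurity. The cone inequality and Lemma 3 give
$$q_{n+1}\ge q_n-C(\xi,M_0)\,M\,\tau_n^{-1/4}.\tag{15}$$

**The unstable solution loses energy.** In this part $u=u_*$. Its total energy is zero, so the energy outside the impurity is at most $2\|V\|_1$, and $\|\vec u(t)\|\le C(1+|t|)$. From (3), the cone inequality and (14),
$$\|\vec u(t)\|_{\{x>X\}}\le Ce^{\mu(t-X)}\qquad\text{for }X\ge\max(t,0)+C.\tag{16}$$
For $x>R$ we use the stress function $Z=\int(x'-x)_+\,e\,d\mathbf x'$. It is nonnegative and nonincreasing in $x$. By (15), $\lim q_n$ exists. It equals $\lim Z(\tau_n,X+\xi\tau_n)/\tau_n$, so it is nonnegative.

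**Lemma 4.** *For $X=0$ and some $\xi\in(0,1/10]$, the limit $q_\infty=\lim q_n$ is positive.*

*Proof.* Suppose the limit vanishes for $X=0$ and all $\xi$. It then vanishes for all $X\ge0$. We show that $u$ decays in $x$ faster than (3) permits.

*Step 1: polynomial decay.* Let $E_\xi(t)$ be the energy in $x>\xi t$. Assume that $E_\xi=O(t^{-j})$ for all $\xi>0$, which is true for $j=0$. Summing (15) to infinity gives $q_n\le C\tau_n^{-j-1/4}$, uniformly in $X\ge0$.

Take $X=\xi\tau_n$, and sum along the line from the last time $\tau_i\le X/2$ to $\tau_n$. The initial value of $Z$ is exponentially small by (16). Therefore
$$\xi\tau_nE_{3\xi}(\tau_n)\le Z(\tau_n,2\xi\tau_n)\le C\tau_n^{3/4-j}.$$
Also $E_{4\xi}(t)\le E_{3\xi}(\tau_n)$ on $[\tau_n,\tau_{n+1}]$. Thus $j$ improves by $1/4$. By iteration and (14), $\|\vec u(t)\|_{\{x>\xi t\}}$ decays faster than every power of $t$, for every $\xi>0$.

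*Step 2: exponential decay.* We claim that for every small $\varepsilon>0$ there is $N\in(0,\mu)$ with
$$\|e^{Nx}\vec u(t)\|\le Ce^{12\varepsilon Nt},\qquad t\ge0.\tag{17}$$

Let $\chi$ be a smooth function of $x-\varepsilon t-R$ that rises from $0$ to $1$ on $[0,1]$. Then $g=\chi u$ satisfies
$$(\Box+1)g=G:=[\Box,\chi]u+\chi(u-\sin u).$$
Let $\Lambda(k)=\sqrt{1+|k|^2}$, $\Lambda'=\partial\Lambda/\partial k_x$ and $N_0=\min(1/2,\mu/4)$. For $L\ge1$ and $0<\beta\le N_0L$, define
$$N(t)=\frac{\beta}{t+L},\qquad J(\beta)=\sup_{t\ge0}\|e^{N(t)x}\vec g(t)\|.$$
Introduce the Fourier multiplier $\mathcal M_t=\exp\bigl(\beta\Lambda'+i(t+L)\Lambda\bigr)$.

The weight $e^{Nx}$ shifts $k_x$ to $k_x+iN$. For $N=N(t)$, Taylor's formula gives
$$\beta\operatorname{Re}\Lambda'(k_x+iN)-(t+L)\operatorname{Im}\Lambda(k_x+iN)=O(\beta N^2).$$
So $\mathcal M_t$ and its inverse have norm at most $e^{C\beta^3/L^2}$ on $L^2$ with the weight $e^{N(t)x}$. In the same space the norm of $g_t-i\Lambda g$ is equivalent to $\|e^{N(t)x}\vec g\|$, because $g$ is real and $|\Lambda(k_x+iN)|$ is comparable to $\Lambda(k)$.

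The function $z=\mathcal M_t(g_t-i\Lambda g)$ satisfies $z_t=\mathcal M_tG$, and $z\to0$ in $L^2$ by Step 1. For $x>0$ integrate this equation forward from $0$. For $x<0$ integrate it backward from $\infty$. In both cases the weight decreases in the direction of integration. Hence
$$J(\beta)\le Ce^{C_1\beta^3/L^2}\Bigl(1+\int_0^\infty\|e^{N(t)x}G\|_2\,dt\Bigr).$$

In the transition layer of $\chi$, the weight is at most $Ce^{\varepsilon\beta}$. Beyond it $|G|\le|g|^3$, and
$$\|e^{Nx}g^3\|_2\le\|e^{Nx/2}g\|_6^2\,\|g\|_6.$$
By Step 1, with a constant $C_2\ge1$ independent of $\beta$ and $L$,
$$J(\beta)\le C_2e^{C_1\beta^3/L^2}\bigl(e^{\varepsilon\beta}+J(\beta/2)^2\bigr).$$
Thus $D(\beta)=2C_2\max(J(\beta),e^{\varepsilon\beta})$ obeys $D(\beta)\le e^{C_1\beta^3/L^2}D(\beta/2)^2$.

For any fixed $\beta_0$ and all sufficiently large $L$, the number $J(\beta_0)$ is bounded by a constant independent of $\beta_0$. Indeed, for $t\ge t_1(\beta_0)$ use Step 1 on $x\le2t$ and (16) on $x>2t$. For $t\le t_1$ let $L\to\infty$, using (16) again.

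We can therefore fix $\beta_0$ so that $\ln D(\beta_0)\le2\varepsilon\beta_0$ for large $L$. Iteration gives
$$\beta^{-1}\ln D(\beta)\le2\varepsilon+2C_1\beta^2/L^2,\qquad \beta=2^n\beta_0\le N_0L.$$
Choose $N_1\le N_0$ with $2C_1N_1^2\le\varepsilon$. For large $t$, take $L=t$ and $\beta=2^n\beta_0\in[N_1t/2,N_1t]$. This proves (17) for $g$, with $N=N_1/4$. The remainder $(1-\chi)u$ contributes at most $C(1+t)e^{\varepsilon Nt}$.

*Step 3: decay faster than every exponential.* Let $\Omega$ be the interior of the set of $(N,\alpha)\in(0,\infty)\times(0,\mu)$ for which
$$e^{Nx-\alpha t}u\in L^2(\mathbb R;H^1)\cap L^\infty(\mathbb R;H^1).$$
It is convex by Hölder's inequality. By (3) and (16), it contains the triangle $0<N<\alpha<\mu$. By (17), it contains points with $N/\alpha$ arbitrarily large. Its section at each $\alpha$ is therefore an interval $(0,\mathcal N(\alpha))$ with $\mathcal N(\alpha)>\alpha$.

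Put $\Omega'=2\Omega\cap\{\alpha<\mu\}$, so that $\Omega\subset\Omega'$. We show that $\Omega'=\Omega$. Write
$$(\Box+1)u=F:=Vu+K(u-\sin u).$$
Since $|u-\sin u|\le u^2$, we have $e^{Nx-\alpha t}F\in L^2$ on $\Omega'$, and also for $N=0$. The transform
$$\tilde F(s,k)=\iint e^{kx-st}F\,dx\,dt$$
is thus holomorphic for $(\operatorname{Re}k,\operatorname{Re}s)\in\Omega'$. Over $\Omega$ it equals $(\kappa^2-k^2)\tilde u$, where $\kappa(s)=\sqrt{s^2+1}$.

For $s=\alpha+i\nu$, the number $\rho=\operatorname{Re}\kappa$ satisfies
$$(\rho^2-\alpha^2)(1+\nu^2/\rho^2)=1.\tag{18}$$
So $\rho$ decreases to $\alpha$ as $|\nu|\to\infty$, and $(\rho,\alpha)\in\Omega$ for large $|\nu|$. The identity theorem gives
$$\tilde F(s,\kappa(s))=0\qquad\text{whenever }(\rho,\alpha)\in\Omega'.\tag{19}$$

Fix $(N,\alpha)\in\Omega'$, and choose $N<N'<N''$ with $(N'',\alpha)\in\Omega'$. The Laplace transforms in $t$ satisfy
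$$\hat u(x)=\frac1{2\kappa}\int e^{-\kappa|x-x'|}\hat F(x')\,dx',\qquad|\kappa|\ge\rho>\alpha.$$
Young's inequality bounds $\hat u$ and $\hat u_x$ by $\hat F$ in $L^2$, uniformly in $\nu$. If $\rho\ge N'$, it does so also with the weight $e^{Nx}$. If $\rho<N'$, then (19) gives
$$\hat u(x)=\frac1\kappa\int_x^\infty\sinh\bigl(\kappa(x-x')\bigr)\hat F(x')\,dx',$$
and Young's inequality applies with the weight $e^{N''x}$.

By Plancherel's theorem, $g=e^{Nx-\alpha t}u$ and $g_x$ belong to $L^2$ in space and time. Moreover,
$$\bigl((\partial_t+\alpha)^2-\nabla^2+1\bigr)g=e^{Nx-\alpha t}F-2Ng_x+N^2g\in L^2.$$
The only $L^2$ solution is the retarded one, whose kernel is $e^{-\alpha t}\sin(t\Lambda)/\Lambda$. Hence $g\in L^2H^1\cap L^\infty H^1$, and $\Omega'=\Omega$. Convexity and repeated doubling now give $\Omega=(0,\infty)\times(0,\mu)$.

*Step 4: contradiction.* Equation (19) now holds for all real $s\in(0,\mu)$. Let $s\uparrow\mu$. The transform of $K(u-\sin u)$ stays bounded, because it converges over all of $2\Omega$. By (3), the transform of $Vu$ is
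$$\frac1{\mu-s}\int V\phi_0\,e^{\kappa(s)x}\,dx+O(1).$$
Thus $\int V\phi_0e^{\kappa(\mu)x}dx=0$, contrary to $V\ge0$ and $\phi_0>0$. ∎

**The lost energy does not return.** We return to the kink solution. In case (b), let $u_\infty=\sigma u_*$ and take $\xi$, $q_\infty$ from Lemma 4. In case (a), let $u_\infty=0$, $T=0$, $\xi=1/10$ and $q_\infty=0$. By Lemmas 1 and 2, $\vec w(T+\tau)\to\vec u_\infty(\tau)$ in both cases.

For $x>R$ define the relative stress function
$$Z(t,x)=\int(x'-x)_+\bigl(e[u]-e[U]\bigr)d\mathbf x',$$
where $e[U]$ is computed with $K=1$. The total relative energy is conserved, and it equals $-\int V(1-\cos U(t_0))=o(1)$.

Let $\mathcal E(t,x)$ be the energy of $u$ to the left of $x$. In the wedge $R<x\le t/2$ the tail of $U$ is exponentially small in $\gamma t$. Uniformly in this wedge, $Z$ therefore differs from a stress function of $u$ by $o(1)$, and
$$Z_x=\mathcal E+o(1),\qquad \mathcal E\ge-2\|V\|_1,\qquad \mathcal E_x\ge0.\tag{20}$$

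With $B(u)=8\sin^2(u/4)$, Bogomolny's identity reads
$$e-vp=\tfrac12(u_t+vu_x)^2+\tfrac12\bigl(\gamma^{-1}u_x-2\sin\tfrac u2\bigr)^2+\gamma^{-1}B(u)_x.\tag{21}$$
Both squares vanish for $U$. Integrating, we find
$$Z_x+vZ_t=\frac{B(u)-B(U)}{\gamma}-\frac12\int_{x'>x}\Bigl[(w_t+vw_x)^2+\Bigl(\frac{w_x}\gamma-2\sin\frac u2+2\sin\frac U2\Bigr)^2\Bigr].\tag{22}$$
In particular, throughout the wedge,
$$Z_x+vZ_t\le C/\gamma.\tag{23}$$

Let $q_n$ now be the mean of $dZ/d\tau$ over $[\tau_{n-1},\tau_n]$ along the ray $(t,x)=(T+\tau,\xi\tau)$. On this ray
$$\frac{dZ}{d\tau}=\frac1v(Z_x+vZ_t)-\Bigl(\frac1v-\xi\Bigr)Z_x.\tag{24}$$
In case (b), $U(T+\tau)\to0$ pointwise, and in both cases $u_\infty$ has zero energy. By (20) and (22), the expression (24) tends to $\int_{x>\xi\tau}(p-\xi e)[u_\infty]$, boundedly on compact intervals of $\tau>R/\xi$. Thus, for each fixed large $n$, the number $q_n$ converges to the corresponding number for $u_\infty$.

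To apply (15) for all $n$, we need a uniform energy bound. Suppose that $q_{n-7},\dots,q_n\ge-1$. Put $l=\tau_n-\tau_{n-8}$, so that $7h_n\le l\le8h_n$. Leave the ray at $\tau_{n-8}$ along the line $dx/dt=1/v$. This line stays in the wedge up to $\tau_n$, when it reaches a point $x_*\ge\xi\tau_n+6h_n$. By (23), $Z$ increases along it by at most $l$. Hence
$$Z(T+\tau_n,x_*)-Z(T+\tau_n,\xi\tau_n)\le2l\le16h_n.$$
By (20), $\mathcal E(T+\tau_n,\xi\tau_n+4h_n)$ is then bounded by a constant depending only on $V$. So (15) gives $q_{n+1}\ge q_n-C\tau_n^{-1/4}$.

These errors are summable. Fix any $q\in(-1,q_\infty)$, then choose $n_0$ large, and then $v$ close to $1$. Induction gives $q_n\ge q$ for all $n\ge n_0$.

By (20), (23) and (24), each interval $[\tau_n,\tau_{n+1}]$ with $n\ge n_0$ contains a time $\tau'$ at which
$$\mathcal E(T+\tau',\xi\tau')\le-\frac q{1-\xi}+o(1).$$
Since $e\ge0$ outside the impurity, the cone inequality yields
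$$\int_{|\mathbf x|<\xi\tau/2}e(T+\tau)\,d\mathbf x\le-\frac q{1-\xi}+o(1),\qquad\text{uniformly for }\tau\ge\tau_{n_0}.\tag{25}$$

**End of the proof of Theorem 1.** Put $f=2\sin\theta$. Since $|\nabla f|^2=(1-f^2/4)|\nabla u|^2$,
$$2e\ge u_t^2+|\nabla f|^2+Kf^2+\tfrac1{16}|\nabla(f^2)|^2.\tag{26}$$

*Part (a).* By Lemma 1, $I\to0$ on bounded time intervals. If (a) fails, there are $v_j\to1$ and $t_j\to\infty$ along which $I$ is bounded away from zero. Letting $q\uparrow0$ in (25) shows that the corresponding local energies have nonpositive upper limit.

By (26), a subsequence of $f(t_j)$ converges weakly in $H^1_{\rm loc}$ to some $f\in H^1$. This limit satisfies $\int Vf^2>0$ and
$$\langle Hf,f\rangle+\tfrac1{16}\|\nabla(f^2)\|_2^2\le0.$$
As $H\ge0$, the function $f^2$ is constant, hence zero. This is a contradiction.

*Part (b).* Take $q>0$ in (25). This gives the second bound in (5). Since $e\ge-2V\sin^2\theta$, it gives the first bound for $\tau\ge\tau_*$. For $0\le\tau\le\tau_*$ use (4). The intensity of $u_*$ never vanishes, because zero energy and $I=0$ would force $\vec u_*=0$.

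Finally, let $H$ have only one negative eigenvalue. Let $\chi$ be a cutoff supported in the ball of (25), equal to $1$ on the ball of half the radius, with $|\nabla\chi|\le C/\tau$. For large $\tau$, (25) and (26) give
$$-\mu^2\langle\chi f,\phi_0\rangle^2\le\langle H\chi f,\chi f\rangle\le-q.$$
After increasing $\tau_*$, the continuous function $\langle f,\phi_0\rangle$ is therefore bounded away from zero for $\tau\ge\tau_*$.

For $u_*$ this function is positive near $-\infty$. It never vanishes, since zero energy and (26) would then give $\vec u_*=0$. So (4) gives the sign $\sigma$ and a lower bound on $[0,\tau_*]$, and the sign persists afterwards. ∎

## 3. Two-dimensional case

In the plane the kink is an infinite line. It carries infinite energy, and the part of it disturbed by the collision grows without bound. The result is nevertheless the same.

**Theorem 2.** *Statements (a), (b) and (c) of Theorem 1 hold for (1) in the plane.*

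*Let $V=\Delta K$ on the rectangle $|x|<W_x/2$, $|y|<W_y/2$, and let $\Delta K_c$ be the depth at which $\lambda_0=0$. Then (a) applies for $\Delta K\le\Delta K_c$. Statement (b) applies for $\Delta K>\Delta K_c$, with at most finitely many exceptions in each bounded interval. Just above the threshold, $\sigma=+1$.*

We go through the steps of Section 2 in order. Only (23) needs a new argument.

**Collision and growth.** In Lemma 1 the variable $y$ is a parameter. The additional term $\gamma^{-1}\partial_y^2\Psi_\gamma$ tends to zero in distributions, and the limit is $\Psi=-b(t,y)S(\zeta)$. Inequality (11) follows by integration in $y$. The only Sobolev embeddings used were $H^1\subset L^4\cap L^6$. Lemmas 1 and 2 therefore hold with the same proofs.

**Transport of energy.** We integrate the densities in $y$, either over $\mathbb R$ or over an interval of length at least $2$ near whose ends $u_y=0$. There is no flux of energy or $x$-momentum through the ends, and $\partial_y^2(u^2)$ integrates to zero. So (12), (13) and the cone inequality hold for the integrated densities. Estimate (14) follows by using unit squares, with a constant independent of the length of the interval. Lemma 3 and (15) follow, again with uniform constants.

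**Energy loss.** Steps 1 and 2 of Lemma 4 are unchanged, since the estimates on $\Lambda$ are uniform in $k_y$.

In Step 3, take the Fourier transform in $y$, with dual variable $\eta$. By Fubini's theorem at rational $(N,\alpha)$, the transforms $\tilde u$ and $\tilde F$ are holomorphic in the stated domains for almost every $\eta$. Now $\kappa=\sqrt{s^2+1+\eta^2}$, and the right side of (18) becomes $1+\eta^2$. So (19) holds for almost every $\eta$. The constants in Young's inequality do not depend on $\eta$, and Plancherel's theorem completes Step 3.

Step 4 gives
$$\iint V\phi_0\,e^{\sqrt{1+\mu^2+\eta^2}\,x-i\eta y}\,dx\,dy=0$$
for almost every $\eta$. By continuity this holds at $\eta=0$, which is impossible.

**The line kink.** Put $Y(t)=R+1+t-t_0$, so that $u=U$ for $|y|\ge Y-1$. Define $\mathcal E$ by integration over $|y|\le Y$. When applying (15) at step $n$, use the fixed interval $|y|\le Y(T+2\tau_n)$. In the wedge, the errors due to the tail of $U$ are $O(\gamma te^{-\gamma t/2})$, so (20) remains valid.

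Identity (21) gains the term $\frac12u_y^2$. In (22) the integrand gains $w_y^2$, and the first term is integrated in $y$. That term is $O(Y/\gamma)$. For bounded $\tau$ it tends to zero, so each $q_n$ converges as before. This bound grows with time, however, and does not give (23).

To prove (23), fix $t$ and put
$$D(x)=\frac{16Y}{\gamma}-\iint_{x'>x,\ |y|<Y}(e-vp)[u]\,dx'dy.$$
This function is nondecreasing for $x>R$, and Bogomolny's identity gives
$$Z_x+vZ_t\le D(x)\le\frac1\gamma\int_{-Y}^YB\bigl(u(t,x,y)\bigr)\,dy.\tag{27}$$
If $D(t/2)\le0$, then (23) follows.

Otherwise, the integral of $e-vp$ over $x>t/2$, $|y|<Y$ is at most $16Y/\gamma\le Ct/\gamma$. Since $e-vp\ge\frac12u_y^2+1-\cos u$, there is a line $x=x_1\in[t/2,5t/8]$ on which
$$\int_{-Y}^Y\bigl(\tfrac12u_y^2+1-\cos u\bigr)dy\le C/\gamma.$$
On this line $\int|u_y\sin(u/2)|\,dy\le C/\gamma$, and $u=U=o(1)$ at $y=\pm Y$. For large $\gamma$ it follows that $|u|\le\pi$ along the whole line. There $B(u)\le2(1-\cos u)$, so (27) gives $D(x_1)\le C/\gamma^2$. Monotonicity of $D$ proves (23).

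The induction leading to (25), and the deduction of (a) and (b) from (25) and (26), now apply without change.

**The rectangle.** The eigenvalue $\lambda_0$ decreases strictly from $1$ to $-\infty$ as $\Delta K$ increases, so $\Delta K_c$ is well defined. At the threshold, $\phi_0$ is even in $x$, and
$$b(x,y)+b(-x,y)=\Delta K_cW_x\mathbf 1_{\{|y|<W_y/2\}}.$$
Also $\int\nabla^2\phi_0=0$, and $\nabla^2\phi_0=\phi_0$ outside the impurity. Formula (2) therefore gives
$$A(\phi_0,0)=\frac\pi2\,\Delta K_cW_x\iint_{|y|>W_y/2}\phi_0\,dx\,dy>0.$$

The uniform exponential decay of $\phi_0$ makes $A$ continuous at $\Delta K_c$. For $\Delta K>\Delta K_c$, the number $\mu$ and the $L^2$ functions $\phi_0$ and $(2\mu V+Kb)e^{-\mu x}$ depend analytically on $\Delta K$, because $\lambda_0$ is simple and isolated. So $A$ is analytic there, and it is positive near the threshold. It has finitely many zeros in each bounded interval. ∎

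## 4. Conclusions

For fast kinks, the boundary between the two regimes observed in [1] is $\lambda_0=0$, on the line and in the plane. Up to this boundary the excitation stays small for all time. The impurity modes are created with amplitudes proportional to $1-v^2$, with coefficients given by (2).

Beyond the boundary, when $A\neq0$, the kink triggers a high-amplitude wave after the delay $T$. The initial evolution of this wave does not depend on the kink velocity in the limit $v\to1$. Part of the energy escapes irreversibly, and the wave remains on the impurity forever. With one unstable mode its polarity never changes. That polarity is negative for a square well and positive for a rectangle near the threshold.

The velocity $v_0$ is not explicit, and slow kinks and the exceptional case $A=0$ are not covered. We have not proved that the trapped wave converges to a static soliton, nor justified the profiles fitted in [1].

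## References

[1] E. G. Ekomasov, A. M. Gumerov, R. R. Murtazin, A. E. Ekomasov, S. V. Dmitriev, arXiv:1307.3470.

[2] Yu. S. Kivshar, Zhang Fei, L. Vázquez, Phys. Rev. Lett. 67 (1991) 1177.

[3] R. H. Goodman, R. Haberman, arXiv:nlin/0310040.

[4] B. Piette, W. J. Zakrzewski, arXiv:hep-th/0611040.

[5] J. Gatlik, T. Dobrowolski, P. G. Kevrekidis, arXiv:2305.08220.

[6] I. O. Starodub, Y. Zolotaryuk, arXiv:1407.1985.

[7] M. A. Amin, E. A. Lim, I-S. Yang, arXiv:1308.0606.

[8] T. Kato, M. Imada, J. Phys. Soc. Jpn. 66 (1997) 1445.

[9] S. Ahmad, H. Susanto, J. A. D. Wattis, arXiv:0903.1534.

[10] A. Soffer, M. I. Weinstein, Invent. Math. 136 (1999) 9.

[11] G. Chen, G. Y. Diebou, A. Kairzhan, F. Pusateri, arXiv:2610.06456.

[12] K. Fan, arXiv:2612.10423.

[13] S. Moroni, R. G. Plaza, arXiv:2604.21185.

[14] J. Holmer, J. Marzuola, M. Zworski, Commun. Math. Phys. 274 (2007) 187.

[15] K. Nakanishi, W. Schlag, arXiv:1005.4894.

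[16] T. Duyckaerts, C. Kenig, F. Merle, Cambridge J. Math. 1 (2013) 75.

[17] G. M. Graf, Commun. Math. Phys. 132 (1990) 73; J. Dereziński, Ann. Math. 138 (1993) 427.

[18] Y. Martel, F. Merle, T.-P. Tsai, Duke Math. J. 133 (2006) 405.

[19] O. Alvarez, J.-M. Lasry, P.-L. Lions, J. Math. Pures Appl. 76 (1997) 265.

[20] C. E. Kenig, G. Ponce, L. Vega, Commun. Pure Appl. Math. 56 (2003) 1247.

[21] E. B. Bogomolny, Sov. J. Nucl. Phys. 24 (1976) 449.
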